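\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\AD}{AD}
\DeclareMathOperator{\cof}{cof}
\newcommand{\Sym}{\mathrm{Sym}_n}
\newcommand{\Psym}{\mathrm{Psym}_n}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tsn}[1]{[\![#1]\!]}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\Omc}{\overline\Omega}
\newcommand{\E}{\mathcal E}
\newcommand{\sD}{\mathcal D}
\newcommand{\sS}{\mathcal S}
\newcommand{\T}{^{\mathrm T}}
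\newcommand{\e}{_{\mathrm e}}
\newcommand{\grads}{\nabla_{\!\mathrm s}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\bzero}{{\mathbf 0}}
\newcommand{\dx}{\,\mathrm d\bx}

\begin{document}

\title[An Elementary Proof of Local Uniqueness in Tension]
{BMO and Elasticity: An Elementary Proof of Local Uniqueness in Tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
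D.~E.~Spector and S.~J.~Spector proved that an equilibrium of a hyperelastic
body in tension, at which the elasticity tensor is uniformly positive, is a
strict minimizer of the energy, and the only equilibrium in tension, in a
$\BMO$-neighborhood in strain space. A short proof of their full theorem is
given here. Its two difficult ingredients, which were drawn from Harmonic
Analysis and from the theory of mappings of finite distortion, are proved
directly: the first by the intermediate value theorem and the second by one
choice of test function in the Piola identity. Their Korn inequality in
$\BMO$ is also obtained, without the use of Korn's second inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The use of $\BMO$ to prove uniqueness in Nonlinear Elasticity goes back to
John~\cite{Jo72}, who saw that the cubic remainder in a Taylor expansion can
be absorbed by the quadratic term when the increment has small mean
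oscillation. Spector \& Spector carried this idea from the displacement
problem to the mixed problem in \cite{SS19}, and in \cite{SS20} they applied
it to the strain $\bC_\bu=(\nabla\bu)\T\nabla\bu$ itself. Their main result,
\cite[Theorem~5.2]{SS20}, concerns a Lipschitz equilibrium $\bu\e$ of a body
$\Om\subset\R^n$ that is held on a part $\sD$ of its boundary. If the
elasticity tensor is uniformly positive at $\bu\e$ and the stress is tensile,
or only slightly compressive, then every other deformation whose strain is
close to that of $\bu\e$ in $\BMO$ has greater energy; if its stress obeys a
similar bound, it is not an equilibrium.

Two facts carry the weight of the proof. One is the inequality
\begin{equation}\label{eq:intro-1}
\int_\Om|\psi|^3\dx\le J\,\|\psi\|_{\BMO(\Om)}\int_\Om|\psi|^2\dx
\end{equation}
on a Lipschitz domain. In \cite{SS20} it is quoted from \cite{SS19}. It rests
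on the sharp-function inequality of Fefferman \& Stein~\cite{FS72}, as
localized by Iwaniec~\cite{Iw82} and by Diening, R\r{u}\v{z}i\v{c}ka, \&
Schumacher~\cite{DRS10}, and on the extension theorem of Jones~\cite{Jo80}.
The other is the implication
\begin{equation}\label{eq:intro-2}
\bC_\bu=\bC_\bv\ \text{ a.e.\ in }\Om,\quad \bu=\bv\ \text{ on }\sD
\qquad\Longrightarrow\qquad \bu=\bv
\end{equation}
for deformations that are merely Lipschitz, and so need not be locally
invertible. This is deduced from a theorem of Lorent~\cite{Lo13}. Even for
Lipschitz mappings, Lorent's argument requires Reshetnyak's theorem that
nonconstant quasiregular mappings are open and discrete (see \cite{Re89}) and
Chernavskii's theorem on the dimension of the branch set.

We prove both facts from first principles, each in about a page. For
\eqref{eq:intro-1} we start at a point where $|\psi|>\lambda$ and move a cube
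continuously into the interior of $\Om$, stopping when the average of $\psi$
has modulus exactly $\lambda$. On half of this cube $|\psi|$ is close to
$\lambda$. Hence the measure of $\{|\psi|>\lambda\}$ is controlled by that of
a thin band about the level $\lambda$, and one integration in $\lambda$ gives
\eqref{eq:intro-1}. No extension, sharp function, or decomposition of the
domain is needed, nor is the inequality of John \& Nirenberg~\cite{JN61}.

For \eqref{eq:intro-2} we note that $\bw=\bv-\bu$ solves a linear elliptic
equation whose coefficients are determined by the common strain. Since the
nonzero singular values of $\bR-\bI$ come in pairs whenever $\bR$ is a
rotation, $\log|\bw|$ is a subsolution of this equation. It therefore cannot
equal $-\infty$ on $\sD$ unless it does so everywhere. Neither deformation is
ever inverted.

These arguments have antecedents. Stopping at an exact average is the idea of
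F.~Riesz's rising sun lemma. On a cube, proofs of the John--Nirenberg
inequality that compare neighboring level sets were given by Bennett, DeVore,
\& Sharpley~\cite{BDS81} and by Cwikel, Sagher, \& Shvartsman~\cite{CSS10}.
The derivation of harmonicity from the Piola identity is due to Reshetnyak
(see \cite{Re89} and, for Riemannian metrics, Kupferman, Maor, \&
Shachar~\cite{KMS19}), and Stein \& Weiss~\cite{SW60} used a comparison of
matrix norms to improve subharmonicity. Our logarithmic estimate is that of
Moser~\cite{Mo61}. Villamor \& Manfredi~\cite{VM98} and Onninen \&
Zhong~\cite{OZ08} use estimates of this kind to study the zeros of a single
mapping of finite distortion. The observation added here is that the
\emph{difference} of two deformations with equal strain admits such an
estimate, although in three dimensions its Jacobian vanishes identically.

Section~\ref{sec:prelim} contains the proofs of \eqref{eq:intro-2} and
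\eqref{eq:intro-1}. In Section~\ref{sec:Korn}, which is not used afterwards,
we recover the Korn inequality of \cite{SS20}. Section~\ref{sec:NLE} describes
the elastic body, and in Section~\ref{sec:unique} we state and prove the
uniqueness theorem. That last step keeps the plan of \cite{Jo72,SS20}, except
that we subtract the two equilibrium equations instead of comparing energies
twice. This removes the need to prove positivity of the elasticity tensor at
the second deformation (\cite[Lemma~4.7]{SS20}) and improves one constant.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge2$ and $\Om\subset\R^n$ is a \emph{Lipschitz domain}: a
bounded, connected, open set that lies, near each boundary point, on one side
of a Lipschitz graph. Elements of $W^{1,\infty}(\Om;\R^n)$ are identified with
their Lipschitz representatives on $\Omc$, and $\|\cdot\|_{p,U}$ is the norm of
$L^p(U)$. For $n$ by $n$ matrices we set
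$\bF:\bG=\operatorname{trace}(\bF\bG\T)$ and $|\bF|^2=\bF:\bF$. The symmetric
matrices, the positive-definite symmetric matrices, and the rotations are
denoted by $\Sym$, $\Psym$, and $\SO(n)$.

\subsection{Strains and Rigidity}

The \emph{right Cauchy--Green strain tensor} of a mapping $\bu$ is
$\bC_\bu:=(\nabla\bu)\T\nabla\bu$. Recall that
$\cof\bF=(\det\bF)\bF^{-\mathrm T}$ for invertible $\bF$, and that every
Lipschitz $\bu$ satisfies the \emph{Piola identity} (see, e.g.,
\cite[\S8.1.4]{Ev10} or \cite[Lemma~3.3]{Co26})
\begin{equation}\label{eq:Piola}
\int_\Om\cof\nabla\bu:\nabla\bz\dx=0
\quad\text{for all Lipschitz $\bz$ with $\bz=\bzero$ on $\partial\Om$.}
\end{equation}

\begin{proposition}\label{prop:rigid}
Let $\sD\subset\partial\Om$ be nonempty and relatively open, and let
$\epsilon>0$. If $\bu,\bv\in W^{1,\infty}(\Om;\R^n)$ agree on $\sD$ and
\[
\det\nabla\bu>\epsilon,\qquad\det\nabla\bv>0,\qquad\bC_\bu=\bC_\bv
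\qquad\text{a.e.\ in }\Om,
\]
then $\bu=\bv$.
\end{proposition}

\begin{remark}
Lorent's theorem \cite[Theorem~1]{Lo13} is more general, since it allows
unbounded gradients and has no boundary condition.
Proposition~\ref{prop:rigid} is the consequence of it that is used in
\cite{SS20}.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Put $\bw:=\bv-\bu$ and
\[
\rho:=\det\nabla\bu=\det\nabla\bv,\qquad
\bA:=\rho\,\bC_\bu^{-1},\qquad |\ba|_\bA^2:=\ba\cdot\bA\ba .
\]
The matrix field $\bA$ is bounded and uniformly positive definite. Since
$(\nabla\bu)\bA=\cof\nabla\bu$ and $(\nabla\bv)\bA=\cof\nabla\bv$,
\eqref{eq:Piola} gives
\begin{equation}\label{eq:harmonic}
\int_\Om(\nabla\bw)\bA:\nabla\bz\dx=0
\quad\text{for all Lipschitz $\bz$ with $\bz=\bzero$ on $\partial\Om$.}
\end{equation}

Almost everywhere, $\bR:=\nabla\bv(\nabla\bu)^{-1}$ belongs to $\SO(n)$. Thus
$\bR$ rotates certain mutually orthogonal planes through angles $\theta_i$ and
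fixes their orthogonal complement. The matrix
$(\bR-\bI)(\bR-\bI)\T=2\bI-\bR-\bR\T$ acts as $2-2\cos\theta_i$ on the $i$-th
plane and as zero on the complement, so its largest eigenvalue is at most half
of its trace. With $\bp:=(\nabla\bw)\T\bw$ it follows that
\begin{equation}\label{eq:pairs}
2|\bp|_\bA^2=2\rho\,|(\bR-\bI)\T\bw|^2
\le\rho\,|\bR-\bI|^2|\bw|^2=|\bw|^2\,(\nabla\bw)\bA:\nabla\bw .
\end{equation}

Choose an open ball $B$, centered on $\sD$, with
$B\cap\partial\Om\subset\sD$. Extended by zero, $\bw$ is locally Lipschitz on
the connected open set $U:=\Om\cup B$, and it vanishes on the nonempty open
set $B\setminus\Omc$. For $0<t<1$ let
\[
s:=|\bw|^2+t,\qquad h:=m-\log s,\qquad
m:=1+\log\big(1+\|\bw\|_{\infty,\Om}^2\big),
\]
so that $h\ge1$ and $\nabla h=-2\bp/s$. Given $\phi\in C_c^\infty(U)$, put
$\zeta:=\phi^2/h$ and $\bz:=\zeta\bw/s$. Then $\bz=\bzero$ on $\partial\Om$,
because $U\cap\partial\Om\subset\sD$, and by \eqref{eq:pairs}
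\[
(\nabla\bw)\bA:\nabla\bz
=\frac{\zeta}{s^2}\Big[s\,(\nabla\bw)\bA:\nabla\bw-2|\bp|_\bA^2\Big]
+\frac{\bp\cdot\bA\nabla\zeta}{s}
\ge-\tfrac12\nabla h\cdot\bA\nabla\zeta .
\]
We integrate, use \eqref{eq:harmonic}, and expand $\nabla\zeta$ to obtain
\[
\int_\Om\phi^2|\nabla\log h|_\bA^2\dx
\le2\int_\Om\phi\,\nabla\log h\cdot\bA\nabla\phi\dx .
\]
By the Cauchy--Schwarz inequality the left side is at most
$4\int_\Om|\nabla\phi|_\bA^2\dx$, which does not depend on $t$.

As $h$ is constant on $U\setminus\Om$, the gradients of the functions
\[
g_t:=\log(m-\log t)-\log h
\]
are therefore bounded in $L^2_\loc(U)$. Now $g_t=0$ wherever $\bw=\bzero$,
while $g_t\to\infty$ as $t\to0$ wherever $\bw\ne\bzero$. Suppose that $\bw$
vanishes on a subset of positive measure of a ball $B'\Subset U$. Poincar\'e's
inequality, for functions that vanish on this subset, bounds $g_t$ in
$L^2(B')$, and Fatou's lemma forces $\bw=\bzero$ throughout $B'$. The interior
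of $\{\bw=\bzero\}$ is thus relatively closed in $U$. It is also open and
nonempty, so it is all of $U$.
\end{proof}

\subsection{Bounded Mean Oscillation}

Cubes are open and have sides parallel to the axes; $\kappa Q$ is the cube
concentric with $Q$ and $\kappa$ times as wide. Let $\av\psi_V$ denote the mean
over $V$ of a function $\psi$, which may be scalar or matrix valued. A
function $\psi\in L^1_\loc(U)$ belongs to $\BMO(U)$ if
\[
\tsn\psi_{\BMO(U)}:=\sup_{Q\Subset U}\frac1{|Q|}\int_Q|\psi-\av\psi_Q|\dx
<\infty,
\]
the supremum being over cubes. For integrable $\psi$ we write
\[
\|\psi\|_{\BMO(\Om)}:=\tsn\psi_{\BMO(\Om)}+|\av\psi_\Om| .
\]

\begin{proposition}\label{prop:interp}
For each integer $q\ge1$ there is a constant $J_q=J_q(\Om)$ such that every
$\psi\in\BMO(\Om)$ lies in $L^q(\Om)$ and satisfies
\begin{equation}\label{eq:interp}
\int_\Om|\psi|^q\dx\le J_q\|\psi\|_{\BMO(\Om)}\int_\Om|\psi|^{q-1}\dx ,
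\end{equation}
where $|\psi|^0:=1$.
\end{proposition}

The boundary enters only through the next lemma, which is a form of the
familiar fact that Lipschitz domains are John domains.

\begin{lemma}\label{lem:path}
Fix a cube $Q_*\Subset\Om$. There is a $\kappa\ge1$ such that each
$\bx\in\Om$ admits cubes $Q_t\Subset\Om$, $0<t\le1$, with center and side
length continuous in $t$, for which
\[
Q_1=Q_*,\qquad \bx\in\kappa Q_t\ \text{ for all }t,\qquad
|Q_t|\to0\ \text{ as }t\to0 .
\]
\end{lemma}

\begin{proof}
For each $\bz\in\Omc$ there are a ball $N_\bz$ centered at $\bz$ and a cube
$P_\bz$ such that
\begin{equation}\label{eq:cone}
\{\bx+t\by:\by\in P_\bz\}\Subset\Om
\quad\text{for }\bx\in N_\bz\cap\Omc,\ 0<t\le1 .
\end{equation}
This is clear if $\bz\in\Om$. If $\Om$ lies near $\bz$ above a graph with
Lipschitz constant $L$, take $P_\bz$ near the origin with closure in the cone
that is given by $y_n>L|\by'|$ in the axes of the graph. Shrink $N_\bz$ so
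that also $\bx+P_\bz\Subset\Om$ for every $\bx\in N_\bz$, and cover $\Omc$ by
finitely many of these balls. For each of them fix a path of cubes, compactly
contained in $\Om$, from $\bz+P_\bz$ to $Q_*$: contract, move along a curve in
$\Om$, and expand.

Given $\bx\in N_\bz\cap\Om$, follow the cubes \eqref{eq:cone} up to
$\bx+P_\bz$, translate along a segment to $\bz+P_\bz$, and then take the fixed
path. On the first part $\bx\in\kappa Q_t$ as soon as
$\bzero\in\kappa P_\bz$. On the other two the side lengths have a positive
lower bound independent of $\bx$, so $\kappa Q_t\supset\Om$ for large
$\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:interp}]
Let $f:=|\psi|$ and $\eta>\tsn\psi_{\BMO(\Om)}+|\av\psi_{Q_*}|$. We claim that
\begin{equation}\label{eq:band}
\big|\{f>\lambda\}\big|\le2(3\kappa)^n\,\big|\{|f-\lambda|<2\eta\}\big|
\quad\text{for all }\lambda\ge\eta .
\end{equation}
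Let $\bx$ be a Lebesgue point of $\psi$ with $f(\bx)>\lambda$. Along the cubes
of Lemma~\ref{lem:path} the continuous function $t\mapsto|\av\psi_{Q_t}|$ tends
to $f(\bx)$ as $t\to0$ and is less than $\lambda$ at $t=1$. So there is a cube
$Q\Subset\Om$ with
\[
\bx\in\kappa Q,\qquad|\av\psi_Q|=\lambda .
\]
Then $|f-\lambda|\le|\psi-\av\psi_Q|$, and Chebyshev's inequality shows that
at least half of $Q$ lies in $\{|f-\lambda|<2\eta\}$. A compact set $Z$ of
such points $\bx$ is covered by finitely many of the cubes $\kappa Q$. By
Vitali's covering lemma some of these, $\kappa Q^i$, are disjoint and such
that the cubes $3\kappa Q^i$ cover $Z$. Hence
\[
|Z|\le(3\kappa)^n\sum_i|Q^i|\le2(3\kappa)^n\big|\{|f-\lambda|<2\eta\}\big|,
\]
and the supremum over $Z$ gives \eqref{eq:band}.

Insert \eqref{eq:band} into the identity
\[
\int_\Om f^q\dx=\int_\Om\min\{f,4\eta\}^q\dx
+\int_{4\eta}^\infty q\lambda^{q-1}\big|\{f>\lambda\}\big|\,\mathrm d\lambda
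\]
and exchange the order of integration. For fixed $\bx$, the levels
$\lambda>4\eta$ with $|f(\bx)-\lambda|<2\eta$ fill an interval of length at
most $4\eta$, and they satisfy $\lambda<2f(\bx)$. Therefore
\begin{equation}\label{eq:eta}
\int_\Om f^q\dx\le C_q\,\eta\int_\Om f^{q-1}\dx,
\qquad C_q:=4+2^{q+2}q(3\kappa)^n .
\end{equation}
By induction on $q$ all of these integrals are finite, and so \eqref{eq:eta}
holds in the limit $\eta=\tsn\psi_{\BMO(\Om)}+|\av\psi_{Q_*}|$ as well. The case
$q=1$, applied to $\psi-\av\psi_{Q_*}$, yields
$|\av\psi_\Om-\av\psi_{Q_*}|\le C_1\tsn\psi_{\BMO(\Om)}$. Thus
\eqref{eq:interp} holds with $J_q=(1+C_1)C_q$.
\end{proof}

\section{Korn's Inequality}\label{sec:Korn}

Proposition~\ref{prop:interp} also gives the other principal result of
\cite{SS20}. Let $\grads\bu:=\frac12[\nabla\bu+(\nabla\bu)\T]$.

\begin{theorem}[{\cite[Theorem~3.3]{SS20}}]\label{thm:Korn}
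There is a constant $\mathcal K$, depending only on $n$, such that
\[
\tsn{\nabla\bu}_{\BMO(U)}\le\mathcal K\,\tsn{\grads\bu}_{\BMO(U)}
\]
whenever $U\subset\R^n$ is a bounded domain,
$\bu\in W^{1,1}_\loc(U;\R^n)$, and $\nabla\bu\in\BMO(U)$.
\end{theorem}

\begin{remark}
The proof in \cite{SS20} invokes Korn's second inequality, an estimate up to
the boundary. The usual compactness argument needs less here, since an $L^2$
bound makes a boundary layer negligible in $L^1$. We use only
\begin{equation}\label{eq:Korn1}
\int|\nabla\bz|^2\dx
=\int\big[2|\grads\bz|^2-(\operatorname{div}\bz)^2\big]\dx
\le2\int|\grads\bz|^2\dx
\end{equation}
for compactly supported $\bz\in W^{1,2}$, which is an integration by parts.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:Korn}]
Otherwise there are $U_j$ and $\bu_j$ with
$\tsn{\nabla\bu_j}_{\BMO(U_j)}=1$ and $\tsn{\grads\bu_j}_{\BMO(U_j)}\to0$.
Choose a cube, compactly contained in $U_j$, on which the mean oscillation of
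$\nabla\bu_j$ exceeds $\frac12$. After translating, scaling, and subtracting an
affine map, we may assume that it is the unit cube $Q$ and that $\bu_j$ and
$\nabla\bu_j$ have mean zero on $Q$. By \eqref{eq:interp} with $q=1,2$,
\[
\|\nabla\bu_j\|_{1,Q}>\tfrac12,\qquad\|\nabla\bu_j\|_{2,Q}\le C,\qquad
\|\grads\bu_j\|_{2,Q}\to0 .
\]
By the theorems of Poincar\'e and Rellich, a subsequence converges weakly in
$W^{1,2}(Q)$ and strongly in $L^2(Q)$. The limit has zero symmetric gradient
and so is affine; by the normalization it is zero. Now \eqref{eq:Korn1} with
$\bz=\phi\bu_j$, $\phi\in C_c^\infty(Q)$, shows that $\nabla\bu_j\to\bzero$ in
$L^2(Q')$ for every cube $Q'\Subset Q$. Consequently
$\frac12\le\limsup\|\nabla\bu_j\|_{1,Q}\le C|Q\setminus Q'|^{1/2}$, which is
false for large $Q'$.
\end{proof}

\section{Nonlinear Elasticity}\label{sec:NLE}

The setting is that of \cite[\S4]{SS20}, except that any $n\ge2$ is allowed.

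\subsection{The Constitutive Relation}

The material is described by a stored-energy density
$\sigma:\Omc\times\Psym\to[0,\infty)$. Derivatives with respect to its second
argument are denoted by $\mathrm D$.

\begin{hypothesis}\label{hyp}
For almost every $\bx$ the function $\sigma(\bx,\cdot)$ is of class $C^3$. For
$0\le j\le3$ the derivative $\mathrm D^j\sigma$ is measurable, and it is
bounded on $\Omc\times\mathcal B$ for each compact $\mathcal B\subset\Psym$.
\end{hypothesis}

The \emph{second Piola--Kirchhoff stress} and the \emph{elasticity tensor} are
\[
\bK:=2\,\mathrm D\sigma,\qquad\CC:=4\,\mathrm D^2\sigma .
\]
We abbreviate $\bK_\bu(\bx):=\bK(\bx,\bC_\bu(\bx))$. A deformation $\bu$ is
\emph{in tension} when $\bK_\bu$ is positive semidefinite almost everywhere.

\subsection{Equilibrium Solutions}

Let $\partial\Om=\overline\sD\cup\overline\sS$, where $\sD\ne\varnothing$ and
$\sS$ are disjoint and relatively open. The data are a Lipschitz map
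$\mathbf d:\sD\to\R^n$ and dead loads $\mathbf b\in L^2(\Om;\R^n)$ and
$\mathbf s\in L^2(\sS;\R^n)$. The admissible deformations, the work of the
loads, and the total energy are
\begin{gather*}
\AD:=\{\bu\in W^{1,\infty}(\Om;\R^n):\det\nabla\bu>0\text{ a.e.},\
\bu=\mathbf d\text{ on }\sD\},\\
\ell(\bu):=\int_\Om\mathbf b\cdot\bu\dx
+\int_\sS\mathbf s\cdot\bu\,\mathrm d\mathcal H^{n-1},\qquad
\E(\bu):=\int_\Om\sigma(\bx,\bC_\bu)\dx-\ell(\bu).
\end{gather*}
We call $\bu\in\AD$ a \emph{weak solution of the equilibrium equations} if
\begin{equation}\label{eq:EE}
\int_\Om(\nabla\bu)\bK_\bu:\nabla\bw\dx=\ell(\bw)
\end{equation}
for all $\bw\in W^{1,2}(\Om;\R^n)$ that vanish on $\sD$.

\subsection{Small Compressions}

The hypotheses of \cite[Theorem~5.2]{SS20} measure the permitted compression
by a constant of Ciarlet \& Mardare~\cite[Theorem~3]{CM15}. They associate
with each $\by\in\AD\cap\,C^1(\Omc;\R^n)$ whose Jacobian is positive on $\Omc$
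a number $C_M=C_M(\by,\Om,\sD)>0$ such that
\begin{equation}\label{eq:CM}
C_M\|\bz-\by\|_{W^{1,2}(\Om)}^2\le\int_\Om|\bC_\bz-\bC_\by|^2\dx
\quad\text{for all }\bz\in\AD .
\end{equation}
For us \eqref{eq:CM} is just the definition of a constant that occurs in the
statement. The proof below works for any $C_M\ge0$ that satisfies
\eqref{eq:CM}, and it makes no use of the fact that a positive one exists.

\section{Uniqueness in \texorpdfstring{$\BMO\cap\,L^1$}{BMO}
Neighborhoods}\label{sec:unique}

\begin{theorem}\label{thm:main}
Let $\sigma$ satisfy Hypothesis~\ref{hyp} and let $\bu\e\in\AD$ be a weak
solution of the equilibrium equations, with strain $\bC\e$ and stress $\bK\e$.
Suppose that $\det\nabla\bu\e>\epsilon$ a.e.\ for some $\epsilon\in(0,1)$, and
that for some $k>0$
\begin{equation}\label{eq:pos}
\int_\Om\bP:\CC(\bx,\bC\e)[\bP]\dx\ge16k\int_\Om|\bP|^2\dx
\quad\text{for all }\bP\in L^2(\Om;\Sym).
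\end{equation}
Fix $X>\max\{\|\bC\e\|_{\infty,\Om},\epsilon^{-1}\}$. Then there is a
$\delta>0$ such that the following hold for every $\bv\in\AD$, $\bv\ne\bu\e$,
with
\begin{equation}\label{eq:near}
\|\bC_\bv-\bC\e\|_{\BMO(\Om)}<\delta,\qquad\|\bC_\bv\|_{\infty,\Om}<X,\qquad
\det\nabla\bv>X^{-1}\ \text{a.e.}
\end{equation}

\smallskip\noindent
\textup{(I)} Let $\tau_u\in\R$ satisfy $\ba\cdot\bK\e\ba\ge2\tau_u|\ba|^2$
a.e., for all $\ba\in\R^n$. If either
\begin{enumerate}
\item[(a)] $\tau_u\ge0$, or
\item[(b)] $\bu\e\in C^1(\Omc;\R^n)$ and $\tau_u\ge-kC_M$,
\end{enumerate}
then $\E(\bv)>\E(\bu\e)$.

\smallskip\noindent
\textup{(II)} Let $\tau_v\in\R$ satisfy
$\ba\cdot(\bK\e+\bK_\bv)\ba\ge2\tau_v|\ba|^2$ a.e., for all $\ba\in\R^n$. If
either
\begin{enumerate}
\item[(i)] $\tau_v\ge0$, or
\item[(ii)] one of $\bu\e,\bv$ lies in $C^1(\Omc;\R^n)$ and
$2\tau_v\ge-7kC_M$,
\end{enumerate}
then $\bv$ is not a weak solution of the equilibrium equations. This applies,
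in particular, when $\bu\e$ and $\bv$ are both in tension.

\smallskip\noindent
In \textup{(b)} and \textup{(ii)}, $C_M$ is the constant in \eqref{eq:CM} for
the deformation that is assumed to be $C^1$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem~5.2]{SS20}, where $\bv\ne\bu\e$
is implicit. There (ii) has the more restrictive form $2\tau_v\ge-3kC_M$, and
(II) is stated under the additional assumption (a) or (b).
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We omit the variable $\bx$ and write $\|\cdot\|$ for $\|\cdot\|_{2,\Om}$. Put
\[
\bF:=\nabla\bu\e,\qquad\bG:=\nabla\bv,\qquad\bH:=\bG-\bF,\qquad
\bE:=\bC_\bv-\bC\e .
\]
Since $\bv\ne\bu\e$, Proposition~\ref{prop:rigid} gives $\|\bE\|>0$. In cases
(b) and (ii) we also have $C_M\|\bH\|^2\le\|\bE\|^2$, by \eqref{eq:CM}.

The eigenvalues of $\bC\e$ and $\bC_\bv$ lie in $[X^{-n-1},X]$ almost
everywhere, and the symmetric matrices with this property form a compact
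convex subset of $\Psym$. Taylor's theorem therefore provides a
$c=c(\sigma,X)>0$ such that, almost everywhere,
\begin{align}
\sigma(\bC_\bv)-\sigma(\bC\e)-\tfrac12\bK\e:\bE
&\ge\tfrac18\bE:\CC(\bC\e)[\bE]-c|\bE|^3,\label{eq:T1}\\
(\bK_\bv-\bK\e):\bE&\ge\tfrac12\bE:\CC(\bC\e)[\bE]-c|\bE|^3.\label{eq:T2}
\end{align}
Take $\delta:=k/(2cJ_3)$. Then $c\int_\Om|\bE|^3\dx\le\frac12k\|\bE\|^2$ by
Proposition~\ref{prop:interp}. In view of \eqref{eq:pos}, the right sides of
\eqref{eq:T1} and \eqref{eq:T2} have integrals at least $\frac32k\|\bE\|^2$
and $\frac{15}2k\|\bE\|^2$, respectively.

Next, as in Gao, Neff, Roventa, \& Thiel~\cite{GNRT17} and in \cite{SS20}, we
expand the difference of the strains, here about both deformations:
\[
\bE=\bF\T\bH+\bH\T\bF+\bH\T\bH=\bG\T\bH+\bH\T\bG-\bH\T\bH .
\]
The stresses are symmetric, so
\begin{equation}\label{eq:alg}
2\,\bF\bK\e:\bH=\bK\e:(\bE-\bH\T\bH),\qquad
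2\,\bG\bK_\bv:\bH=\bK_\bv:(\bE+\bH\T\bH).
\end{equation}
Note also that, for $\bL\in\Sym$, the product $\bL:\bH\T\bH$ is the sum of
$\ba\cdot\bL\ba$ over the rows $\ba$ of $\bH$.

(I). Equation \eqref{eq:EE} for $\bu\e$, with $\bw=\bv-\bu\e$, together with
\eqref{eq:alg} and \eqref{eq:T1} yields
\begin{align*}
\E(\bv)-\E(\bu\e)
&=\int_\Om\big[\sigma(\bC_\bv)-\sigma(\bC\e)-\tfrac12\bK\e:\bE
+\tfrac12\bK\e:\bH\T\bH\big]\dx\\
&\ge\tfrac32k\|\bE\|^2+\tau_u\|\bH\|^2 .
\end{align*}
Under (a) or (b) this is at least $\frac12k\|\bE\|^2>0$.

(II). Suppose that $\bv$ also satisfies \eqref{eq:EE}. Subtract the two
equations, again with $\bw=\bv-\bu\e$, and use \eqref{eq:alg} and
\eqref{eq:T2}:
\begin{align*}
0=2\int_\Om(\bG\bK_\bv-\bF\bK\e):\bH\dx
&=\int_\Om\big[(\bK_\bv-\bK\e):\bE+(\bK_\bv+\bK\e):\bH\T\bH\big]\dx\\
&\ge\tfrac{15}2k\|\bE\|^2+2\tau_v\|\bH\|^2 .
\end{align*}
Under (i) or (ii) this is at least $\frac12k\|\bE\|^2>0$, a contradiction.
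\end{proof}

\begin{remark}
In (I) the last two conditions of \eqref{eq:near} can be dropped, and $\delta$
is then independent of $X$. Indeed, let $2r>0$ be a lower bound for the
eigenvalues of $\bC\e$. Where $|\bE|\le r$, Taylor's theorem gives
\eqref{eq:T1} with $c=c(\sigma,\bu\e)$. Where $|\bE|>r$, it holds with a
larger such $c$, because $\sigma(\bC_\bv)\ge0$ while $\sigma(\bC\e)$, $\bK\e$,
and $\CC(\bC\e)$ are bounded. The rest of the proof of (I) is unchanged, with
the value $\E(\bv)=+\infty$ allowed.
\end{remark}

\end{document}
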